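\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\gen}{gen}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
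\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Heisenberg groups versus Banach spaces]{Heisenberg groups versus Banach spaces:\\ a strict hierarchy and no dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k\in\N$, let $\FF_k$ be the class of Banach spaces into which the discrete Heisenberg group $\H_\Z^{2k+1}$, with its word metric, has no bi-Lipschitz embedding. We prove that $\FF_1\subsetneq\FF_2\subsetneq\FF_3\subsetneq\cdots$. We also prove that for every $k$ and every function $\omega$ that increases to infinity, there is a reflexive space in $\FF_1$ into which all large balls of radius $n$ in $\H_\Z^{2k+1}$ embed with distortion at most $\omega(n)$. These results answer negatively two questions of Naor and Young: whether $\FF_k$ is independent of $k$, and whether unbounded distortion must grow at least like a power of $\log n$. Both follow from a vertical versus horizontal inequality for a family of Banach spaces built on trees.
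\end{abstract}

\maketitle

\section{Introduction}

We state our results for the discrete Heisenberg groups, since that is how the underlying questions were posed. The proofs take place in the continuous groups, which appear in Section~\ref{sec:continuous}.

For $k\in\N$, the group $\H_\Z^{2k+1}$ is generated by $a_1,b_1,\ldots,a_k,b_k$, subject to two requirements: generators with different indices commute, and all of the commutators $[a_i,b_i]$ equal a single central element. Let $d_W$ be the associated word metric and let $\BB_n^k$ be the ball of radius $n$ about the identity. For a metric space $(M,d_M)$ and a Banach space $X$, the distortion $c_X(M)$ is the infimum of those $D$ for which some $\phi:M\to X$ satisfies $d_M(x,y)\le\|\phi(x)-\phi(y)\|\le Dd_M(x,y)$ for all $x,y\in M$.

\begin{defn}
$\FF_k$ is the class of Banach spaces $X$ with $c_X(\H_\Z^{2k+1})=\infty$.
\end{defn}

The group $\H_\Z^{2k+1}$ is an undistorted subgroup of $\H_\Z^{2k+3}$, so $\FF_k\subseteq\FF_{k+1}$. The class $\FF_1$ contains every uniformly convex space~\cite{LN06,CK06} and it contains $L_1$~\cite{CK10}. Naor and Young~\cite[Section~1.3]{NY18} raised the problem of describing these classes. They observed that the evidence pointed to $\FF_k$ being independent of $k$, and left this open. In fact all of the classes are different.

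\begin{thm}\label{thm:hierarchy}
For every $k\in\N$ there is a Banach space $X$ such that
\[
c_X\big(\H_\Z^{2k+1}\big)<\infty\qquad\text{and}\qquad \lim_{n\to\infty}c_X\big(\BB_n^{k+1}\big)=\infty .
\]
Moreover, every Carnot group whose first layer has dimension at most $2k+1$ embeds bi-Lipschitzly into $X$.
\end{thm}

The number $2k+1$ cannot be increased, because the first layer of the continuous group $\H^{2k+3}$ has dimension $2k+2$. The theorem also separates the analogous classes for the continuous Heisenberg groups.

\subsubsection*{Asymptotic notation} We write $\alpha\lesssim\beta$, or $\alpha=O(\beta)$, if $\alpha\le C\beta$ for a constant $C$. In Sections~\ref{sec:continuous}--\ref{sec:inequality}, $C$ depends only on the dimensions $k$ and $d$. In Section~\ref{sec:embedding} it depends on the Carnot group under discussion.

\subsection{Rates of distortion}
If $X$ is uniformly convex of power type $q$, then $c_X(\BB_n^k)$ is at least a constant multiple of $(\log n)^{1/q}$, by~\cite{LN14}, which sharpens~\cite{ANT13}. For $X=L_1$, a positive power of $\log n$ was obtained in~\cite{CKN11}. The exact order is $\sqrt{\log n}$ when $k=2$~\cite{NY18} and $\sqrt[4]{\log n}$ when $k=1$~\cite{NY22}. Naor and Young asked whether a lower bound of the form $(\log n)^{\theta(X)}$, with $\theta(X)>0$, holds for every $X\in\FF_1$~\cite[Section~1.3]{NY18}. Dichotomies of this kind hold for binary trees~\cite{Bou86,Pis75}, Hamming cubes~\cite{BMW86} and $\ell_\infty$ grids~\cite{MN08}. For the Heisenberg groups no rate whatsoever is forced.

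\begin{thm}\label{thm:slow}
Let $k\in\N$ and let $\omega:\N\to[1,\infty)$ be nondecreasing and unbounded. There is a separable reflexive Banach space $X$ such that
\[
\lim_{n\to\infty}c_X\big(\BB_n^1\big)=\infty\qquad\text{and}\qquad c_X\big(\BB_n^k\big)\le\omega(n)\ \text{ for all large }n.
\]
\end{thm}

\subsection{Intrinsic descriptions}
For each of the three classical families above, bounded distortion in a Banach space improves automatically to distortion below a universal constant. This fails here as well.

\begin{thm}\label{thm:distortable}
For every $k\in\N$ and $D\ge1$ there are a Banach space $X$ and $n\in\N$ such that $c_X(\H_\Z^{2k+1})<\infty$ and $c_X(\BB_n^k)>D$.
\end{thm}

Consequently $\FF_k$ has no description in the style of the Maurey--Pisier theorem.

\begin{cor}
There is no Banach space $Y$ and constant $K\ge1$ with the following property: $X\notin\FF_k$ if and only if every finite-dimensional subspace of $Y$ embeds linearly into $X$ with distortion at most $K$.
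\end{cor}

\begin{proof}
Taking $X=Y$ shows that $D=c_Y(\H_\Z^{2k+1})$ would be finite. Every $X\notin\FF_k$ would then satisfy $c_X(\BB_n^k)\le KD$ for all $n$, contrary to Theorem~\ref{thm:distortable}.
\end{proof}

These results restrict the form that an intrinsic description of $\FF_k$ can take. They do not supply one, and they have no algorithmic consequences. See Section~\ref{sec:history}.

\subsection{Tree spaces}
All of our examples come from the following construction. Vectors in $\R^d$ carry the Euclidean norm $|\cdot|$.

\begin{defn}\label{def:tree}
Let $d\in\N$ and $\e\in(0,\frac12]$. A \emph{$(d,\e)$-tree} is a countable rooted tree $T$ in which every vertex has a child, together with a $d\times d$ matrix $w_c$ for each non-root vertex $c$. Each $w_c$ is required to be within $\e$, in operator norm, of a diagonal matrix with diagonal entries $\pm1$.

If $\sigma$ lies in the subtree rooted at a child $c$ of $\tau$, put $w_{\tau,\sigma}=w_c$. Otherwise put $w_{\tau,\sigma}=0$. For $a\in\ell_1=\ell_1(T;\R^d)$, $x\in\ell_\infty=\ell_\infty(T;\R^d)$ and $t\ge0$, define
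\[
Qa(\tau)=\sum_{\sigma\in T}w_{\tau,\sigma}a(\sigma),\qquad
E_t(x)=\inf\big\{\|a\|_1:\ \|x-Qa\|_\infty\le t\big\}.
\]
The space $X_T$ is the completion of $Q\ell_1$ in the norm
\[
\|x\|=\Big(\int_0^\infty E_t(x)\ud t\Big)^{\frac12}.
\]
\end{defn}

The functional $E_t$ is nonincreasing in $t$ and vanishes for $t\ge\|x\|_\infty$. It satisfies
\begin{equation}\label{eq:E}
E_{t+t'}(x+x')\le E_t(x)+E_{t'}(x'),\qquad E_{|\beta|t}(\beta x)=|\beta|E_t(x)\quad(\beta\in\R).
\end{equation}
Hence $\|x\|^2$ is even, convex and $2$-homogeneous. Since $\|Qa\|_\infty\le2\|a\|_1$, we have $E_t(x)\ge(\|x\|_\infty-t)/2$. Therefore $\|\cdot\|$ is a norm, and
\begin{equation}\label{eq:sandwich}
\tfrac12\|x\|_\infty\le\|x\|,\qquad \|Qa\|\le2\|a\|_1 .
\end{equation}

\begin{remark}
If $T$ is a ray, $d=1$ and $w_c=1$, then $\|\cdot\|$ is equivalent to the norm of the interpolation space $(v_1,\ell_\infty)_{1/2,2}$ of Pisier and Xu~\cite{PX87}, written through the approximation functional of Peetre and Sparr~\cite{PS72}. Variation norms on trees go back to James~\cite{Jam74}. What matters below is that $Q$ records only one weighted sum over the children of each vertex, and that the weights act on a space of fixed dimension $d$.
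\end{remark}

We prove one embedding theorem and one non-embedding theorem for these spaces.

\begin{thm}\label{thm:embed}
Let $G$ be a Carnot group whose first layer has dimension $d$, and let $\e\in(0,\frac12]$. There are a $(d,\e)$-tree $T$ and $D<\infty$ such that every finite subset of $G$ embeds into $\ell_2(X_T)$ with distortion at most $D$.
\end{thm}

\begin{thm}\label{thm:nonembed}
Fix $d,k\in\N$ and $D\ge1$. There is $\e\in(0,\frac12]$, equal to $\frac12$ if $d<2k$, with the following property. For every finite-dimensional normed space $F$ there is $n\in\N$ such that $c_X(\BB_n^k)>D$ whenever $X$ is the $\ell_2$-sum of $F$ and a family of spaces $X_T$, each $T$ being a $(d,\e)$-tree.
\end{thm}

We now deduce the main results. We use two standard facts about an ultrapower $Y^{\mathcal U}$ of a Banach space $Y$, where $\mathcal U$ is a free ultrafilter on $\N$. Finite metric spaces have the same distortion in $Y$ and in $Y^{\mathcal U}$. A separable metric space embeds bi-Lipschitzly into $Y^{\mathcal U}$ if its finite subsets embed into $Y$ with bounded distortion.

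\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
Let $d=2k+1$. For each isomorphism class of Carnot groups $G$ with $d$-dimensional first layer, take a $(d,\frac12)$-tree $T_G$ from Theorem~\ref{thm:embed}. Let $Y$ be the $\ell_2$-sum of the spaces $\ell_2(X_{T_G})$, and let $X=Y^{\mathcal U}$. Every such $G$ embeds into $X$. So does every Carnot group with a smaller first layer, as we see by taking its product with a Euclidean space. In particular $\H^{2k+1}$ and its lattice $\H_\Z^{2k+1}$ embed. Since $d<2(k+1)$, Theorem~\ref{thm:nonembed} gives $c_X(\BB_n^{k+1})\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
For each $i\in\N$, Theorem~\ref{thm:embed} provides a $(2k,2^{-i})$-tree $T_i$ and $D_i<\infty$ such that every ball $\BB_n^k$ embeds into $\ell_2(X_{T_i})$ with distortion at most $D_i$. Choose $n_1<n_2<\cdots$ with $\omega(n_i)\ge D_{i+1}$. Let $F_i$ be the linear span of such an embedded copy of $\BB_{n_i}^k$, and let $X$ be the $\ell_2$-sum of the finite-dimensional spaces $F_i$. It is separable and reflexive. If $n_i<n\le n_{i+1}$, then $c_X(\BB_n^k)\le D_{i+1}\le\omega(n)$.

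Given $D$, apply Theorem~\ref{thm:nonembed} to the group $\H_\Z^3$, with $d=2k$. Take $F$ to be the $\ell_2$-sum of the finitely many $F_i$ for which $2^{-i}>\e$. This gives $c_X(\BB_n^1)>D$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distortable}]
Take $\e$ and $n$ from Theorem~\ref{thm:nonembed} with $d=2k$ and $F=\{0\}$. Take $T$ from Theorem~\ref{thm:embed} with $G=\H^{2k+1}$ and this $\e$. Let $X=\ell_2(X_T)^{\mathcal U}$.
\end{proof}

\subsection*{Roadmap}
Section~\ref{sec:continuous} defines a random measurement of vertical displacement. Section~\ref{sec:reductions} reduces Theorem~\ref{thm:nonembed} to an inequality for the single functional $E_1$, and Section~\ref{sec:overview} explains the ideas. Section~\ref{sec:trees} contains two lemmas on trees, which are used in Section~\ref{sec:inequality} to prove that inequality. Theorem~\ref{thm:embed} is proved in Section~\ref{sec:embedding}, independently of Sections~\ref{sec:reductions}--\ref{sec:inequality}. Section~\ref{sec:history} discusses earlier work and open problems.

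\section{The continuous setting}\label{sec:continuous}

\subsection{Carnot groups}
A Carnot group $G$ is a simply connected nilpotent Lie group whose Lie algebra is graded and is generated by its first layer. We identify the first layer with a Euclidean space, call its elements horizontal, and write $u^t=\exp(tu)$. The Carnot--Carath\'eodory metric $\dd$ is left-invariant and geodesic, and its open balls are denoted $\ball(g,r)$. The dilation $\s_t$ is an automorphism that multiplies distances by $t$. The Haar measure $|\cdot|$ is invariant on both sides, and the measure of a ball is a constant times a fixed power of its radius.

The projection $\pi$ onto the first layer is a $1$-Lipschitz homomorphism. Any two points $g,h$ are joined by a finite concatenation of horizontal segments of total length $O(\dd(g,h))$; see~\cite[Lemma~1.40]{FS82}. The horizontal gradient of a smooth map $f$ is defined by $\nabla f(g)u=\frac{\mathrm d}{\mathrm dt}f(gu^t)|_{t=0}$. Its components in an orthonormal basis are denoted $\nabla_lf$.

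The Heisenberg group $\H^{2k+1}$ is the Carnot group with first layer $\R^{2k}$ and center $\{Z^t\}_{t\in\R}$ in which commutators are given by the standard symplectic form. Thus for every horizontal unit vector $u$ there is a horizontal unit vector $u'$ such that
\begin{equation}\label{eq:commutator}
u^{\alpha}(u')^{\beta}u^{-\alpha}(u')^{-\beta}=Z^{\alpha\beta}\qquad(\alpha,\beta\in\R).
\end{equation}
The group $\H_\Z^{2k+1}$ is a cocompact lattice in $\H^{2k+1}$, and on it $d_W$ is comparable to $\dd$.

\subsection{Cubes}
By a theorem of Christ~\cite{Chr90}, each Carnot group has constants $\rho_0,c_0\in(0,1)$ and families $\DD_j$, $j\in\Z$, of open sets with the following properties.
\begin{itemize}
\item The members of $\DD_j$ are disjoint and cover the group up to a null set.
\item Each member of $\DD_{j+1}$ is contained in a member of $\DD_j$.
\item Each $U\in\DD_j$ has diameter at most $\rho_0^j$ and contains a ball $\ball(z_U,c_0\rho_0^j)$.
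\end{itemize}
We call $U\in\DD_j$ a cube of generation $\gen(U)=j$ and side $\rho_0^j$.

\subsection{Vertical displacement}\label{sec:test}
From now until the end of Section~\ref{sec:inequality} we work in $\H^{2k+1}$. Fix $\kappa\in(0,1)$, $L\ge1$, $N\in\N$, and a number $\rho$ that is a positive integer power of $\rho_0$. Let $\varphi$ be a smooth probability density, depending only on $\kappa$, with compact support in the ball of radius $\kappa$ about the identity.

Fix a cube $U_0$ of side $1$ and choose $\xi\in U_0$ uniformly at random. Let $U_l$ be the cube of side $\rho^l$ that contains $\xi$. Let $\sE_l$ be the operator that averages a function over each cube of side $\rho^l$. Define
\begin{equation}\label{eq:windows}
j_0=0,\qquad j_{i+1}=j_i+N(j_i+1)^2 .
\end{equation}
Independently of $\xi$, choose $i\in\{0,\ldots,N-1\}$ uniformly, and then choose an integer $j\in[j_i,j_{i+1})$ uniformly. Put $U=U_j$ and $s=c_0\rho^j/(10L)$. Finally, given all of these choices, let $g$ be uniform in $\ball(z_U,c_0\rho^j/2)$. For a map $f$ with values in a normed space, set
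\[
\sV f=\frac1s\int\varphi(p)\Big(f\big(g\s_s(pZ)\big)-f\big(g\s_s(p)\big)\Big)\ud p .
\]
The symbol $\E$ denotes expectation over all of the choices, and $\E_g$ denotes expectation over $g$ alone.

A \emph{field} is a bounded measurable map $F=(F_1,\ldots,F_{2k})$ whose components take values in a finite-dimensional normed space. We write $Fu=\sum_lu_lF_l$ and $|F|^2=\sum_l\|F_l\|^2$.

\begin{lemma}\label{lem:rectangles}
There are linear operators $\sI$, $\sL_u$ and $\sS_u$ on fields, where $u$ ranges over the horizontal unit vectors, such that for every smooth $f$ and every $u$,
\begin{equation}\label{eq:V}
\sV f=\sI\nabla f=\sL_u\nabla f+\sS_u\nabla f .
\end{equation}
Each operator is integration against an $\R^{2k}$-valued kernel of mean zero, supported in $U$. The kernel of $\sL_u$ is a scalar function times $u$. Put $m(\sI)=4$, $m(\sL_u)=2L$ and $m(\sS_u)=2/L$. There is $C_1=C_1(k,\kappa,L)\ge1$ such that each of these operators $\sK$ satisfies
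\begin{align}
\|\sK F\|&\le m(\sK)\sup_U|F|,& \E_g\|\sK F\|&\lesssim m(\sK)\fint_U|F|,\label{eq:mass}\\
\|\sK F\|&\le C_1\fint_U|F|,& \|\sK(F-\sE_{j+1}F)\|&\le C_1\rho\fint_U|F|.\label{eq:smooth}
\end{align}
When $\sK=\sL_u$, one may replace $|F|$ by $\|Fu\|$ in these estimates.
\end{lemma}

\begin{proof}
By~\eqref{eq:commutator}, the path $\gamma$ with successive sides $Lu$, $u'/L$, $-Lu$, $-u'/L$ joins the identity to $Z$. Integrate $F$ along $g\s_s(p\gamma)$, divide by $s$, and average over $p$ with density $\varphi$. Let $\sL_uF$ be the contribution of the first and third sides, and let $\sS_uF$ be the contribution of the other two. Define $\sI F$ using the whole path, with a fixed $u$ and with all four sides of length $1$. Then~\eqref{eq:V} holds.

By right invariance of Haar measure, $\sK F=\int F(g\s_s(x))K(x)\ud x$, where $K$ is an integral of right translates of $\varphi$ times the direction of the side. Opposite sides have opposite directions, so $\int K=0$. Also $\int|K|\le m(\sK)$. The kernel $K$ is supported within distance $5L$ of the identity, so all of the points $g\s_s(x)$ lie in $U$. This gives the first estimate in~\eqref{eq:mass}. The second follows from right invariance and from $|U|\lesssim|\ball(z_U,c_0\rho^j/2)|$.

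The supremum and the Lipschitz constant of $K$ are bounded in terms of $k,\kappa,L$, and $s$ is a fixed multiple of the side of $U$. The first bound in~\eqref{eq:smooth} follows. For the second, move $\sE_{j+1}$ onto the kernel. On a cube of side $\rho^{j+1}$, the function $h\mapsto K(\s_{1/s}(g^{-1}h))$ oscillates by at most a constant times $\rho$.
\end{proof}

\section{Initial reductions}\label{sec:reductions}

In the next two statements, $f$ is smooth near $\overline{U_0}$ and its range is finite-dimensional.

\begin{thm}\label{thm:poincare}
Fix $d,k\in\N$ and $\kappa,\eta\in(0,1)$. One can choose $L$, $\rho$ and $\e$, with $\e=\frac12$ if $d<2k$, so that the following holds for every $M\in\N$ and all sufficiently large $N$. If $f$ takes values in $Q\ell_1\subseteq X_T$ for a $(d,\e)$-tree $T$, or in a normed space of dimension at most $M$, then
\begin{equation}\label{eq:poincare}
\E\|\sV f\|^2\le\eta\fint_{U_0}|\nabla f|^2 .
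\end{equation}
The required size of $N$ does not depend on $T$ or $f$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:nonembed} assuming Theorem~\ref{thm:poincare}]
Let $\kappa=c/D$ and $\eta=c/D^2$, where $c=c(k)>0$ is small. Take $L,\rho,\e$ from Theorem~\ref{thm:poincare}, and then take $N$ for $M=\max\{1,\dim F\}$. Suppose that $c_X(\BB_n^k)\le D$. By a small perturbation, we obtain an embedding $\phi$ of distortion at most $2D$ whose values have finitely many nonzero coordinates, each lying in $F$ or in one of the spaces $Q\ell_1$.

Fix a smooth compactly supported $\chi\ge0$ whose translates by the lattice form a partition of unity. For $R>0$ define
\[
f(h)=\frac1R\sum_{\gamma\in\H_\Z^{2k+1}}\chi\big(\gamma^{-1}\s_R(h)\big)\phi(\gamma).
\]
If $n$ is large in terms of $R$, then $f$ is defined and smooth on a fixed large ball containing $U_0$. There it satisfies $|\nabla f|\lesssim D$, it is $O(D)$-Lipschitz, and $\|f(h)-f(h')\|\gtrsim\dd(h,h')-O(D/R)$. Hence
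\[
\|\sV f\|\gtrsim1-O(D\kappa)-O\big(D/(Rs)\big).
\]
The variable $s$ takes finitely many values. So for small $c$ and large $R$ we have $\|\sV f\|\gtrsim1$. Summing~\eqref{eq:poincare} over the coordinates of the $\ell_2$-sum gives $1\lesssim\eta D^2=c$, which is false for small $c$. The choices of $R$ and $n$ did not depend on the trees.
\end{proof}

Theorem~\ref{thm:poincare} will follow by integrating an inequality for $E_1$. Write $E_t(\nabla f)=\sum_lE_t(\nabla_lf)$. Put $\e'=0$ if $d<2k$, and $\e'=\e$ otherwise.

\begin{prop}\label{prop:main}
There is $C_*=C_*(d,k)\ge1$ with the following property. Let $\lambda\ge1$, and suppose that
\begin{equation}\label{eq:parameters}
L=C_*\lambda,\qquad \delta=\frac1{C_*L},\qquad \rho\le\frac1{C_*C_1\lambda}.
\end{equation}
Then for every $(d,\e)$-tree $T$ and every $f$ with values in $Q\ell_1$,
\[
\E\,E_1(\sV f)\lesssim\fint_{U_0}E_{\lambda/2}(\nabla f)+\lambda C_1^2\Big(\frac1{\sqrt N}+\rho+\e'\Big)\fint_{U_0}E_{\delta/2}(\nabla f).
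\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:poincare} assuming Proposition~\ref{prop:main}]
Apply the proposition to $f/t$, multiply by $t$, use~\eqref{eq:E}, and integrate over $t>0$. This gives
\[
\E\|\sV f\|^2\lesssim\Big(\frac1\lambda+\frac{\lambda C_1^2}{\delta}\Big(\frac1{\sqrt N}+\rho+\e'\Big)\Big)\fint_{U_0}|\nabla f|^2 .
\]
Choose $\lambda$ large. This fixes $L$, $\delta$ and $C_1$. Then choose $\rho$ and $\e'$ small and $N$ large.

Now suppose that the target has dimension at most $M$. Since $\sI$ annihilates constants, \eqref{eq:smooth} gives
\[
\|\sV f\|\le C_1\fint_U|\sE_{j+1}\nabla f-\sE_j\nabla f|+C_1\rho\fint_U|\nabla f| .
\]
By John's theorem the norm is within a factor $\sqrt M$ of a Hilbertian norm. Martingale differences are orthogonal in that norm, and each value of $j$ has probability at most $1/N$. Hence $\E\|\sV f\|^2\le2C_1^2(M/N+\rho^2)\fint_{U_0}|\nabla f|^2$. This suffices if $\rho$ was chosen small enough, independently of $M$, and $N$ is large.
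\end{proof}

\section{Proof overview}\label{sec:overview}

\subsection*{Embeddings}
We construct a nested family of cubes, and a piecewise affine bump on each cube whose gradient is constant on every child cube. The bumps are the coordinates of the embedding. The derivative of the embedding in the direction $u$, at a point of a deep cube $\sigma$, is $Q$ applied to the vector $u$ placed at $\sigma$. So it has bounded norm, however many bumps overlap at that point. A bump of the appropriate size separates any given pair of points with probability bounded below.

\subsection*{Non-embeddings}
Conversely, write the gradient of an arbitrary map as $Qa$ plus a uniformly small error, where $a$ assigns a $d\times2k$ matrix to each vertex. We cut the tree into blocks, and cut further as we pass to smaller cubes. The sum of the norms of the block sums of $a$ increases in expectation and is bounded. It therefore changes little over most windows of scales. During such a window, the matrices that arise inside one block are almost parallel.

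If $d<2k$, these matrices nearly share a kernel vector $u$. A vertical displacement can be written as an integral around a rectangle that is long in the direction $u$ and thin in another direction. So the block contributes little. If instead $\e$ is small, each coordinate essentially sees one row of the matrix, and a single row always has a kernel.

The blocks interact at the vertices where the tree was cut. The number of cuts made before the window is controlled, so the gradient at those vertices is nearly constant at most scales of a sufficiently long window. A projection separates these two contributions.

\section{Decomposing trees}\label{sec:trees}

Fix a $(d,\e)$-tree $T$. A finite set $\cM\subseteq T$ is \emph{closed} if it contains the lowest common ancestor $\tau\wedge\sigma$ of any two of its elements. The \emph{blocks} of $\cM$ are the components of $T\setminus\cM$ and the singletons $\{\tau\}$ with $\tau\in\cM$. They partition $T$, and enlarging $\cM$ refines the partition. Let $\cM^+$ consist of the elements of $\cM$ and their parents.

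\begin{lemma}\label{lem:separator}
Let $\cM$ be closed, let $\mu:T\to[0,\infty)$ be summable, and let $\theta>0$. There is a closed set $\cM'\supseteq\cM$ with $|\cM'\setminus\cM|\le2\|\mu\|_1/\theta$ such that every component of $T\setminus\cM'$ has $\mu$-mass at most $\theta$.
\end{lemma}

\begin{proof}
Suppose that the tree has mass greater than $\theta$. Descend from the root for as long as some child has a subtree of mass greater than $\theta$. The descent stops, because $\mu$ is summable. Select the final vertex, delete its subtree, and repeat with what remains. This selects at most $\|\mu\|_1/\theta$ vertices, and their removal leaves components of mass at most $\theta$.

It remains to note that a vertex $v$ can be added to a nonempty closed set at the cost of one more vertex, namely the deepest vertex $v\wedge m_0$ with $m_0$ in the set. Indeed, for any other element $m$ of the set, $v\wedge m$ equals either $v\wedge m_0$ or $m_0\wedge m$.
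\end{proof}

\begin{lemma}\label{lem:projection}
For every closed set $\cM$ there is a linear map $P:\ell_\infty\to\ell_\infty$ such that $Px=x$ on $\cM$ and
\begin{equation}\label{eq:P}
\|Px\|_\infty\le3\|x\|_\infty,\qquad E_0(Px)\lesssim\sum_{\tau\in\cM^+}|x(\tau)|,\qquad E_0(PQa)\lesssim\|a\|_1 .
\end{equation}
Moreover, if $\tau$ lies in a component $B$ of $T\setminus\cM$, then
\begin{equation}\label{eq:local}
(Qa-PQa)(\tau)=\sum_{\sigma\in T}\Omega(\tau,\sigma)a(\sigma).
\end{equation}
Here the matrices $\Omega(\tau,\sigma)$ have norm $O(1)$, are within $O(\e)$ of diagonal matrices, and vanish for $\sigma\notin B$. For each $\tau$ there are at most two vertices such that $\Omega(\tau,\cdot)$ is constant on every connected set that avoids them.
\end{lemma}

\begin{proof}
Call $m\in\cM$ an \emph{exit} of a component $B$ if its parent lies in $B$. There is at most one exit, since the lowest common ancestor of two exits would lie in both $B$ and $\cM$. Put $Px=x$ on $\cM$, and put $Px=0$ on components without an exit. If $B$ has exit $m$ with parent $p$, put
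\[
Px(\tau)=w_{\tau,m}w_m^{-1}x(p)\qquad(\tau\in B).
\]
Since $\|w_c\|\le\frac32$ and $\|w_c^{-1}\|\le2$, the first bound in~\eqref{eq:P} holds.

Formula~\eqref{eq:local} holds with $\Omega(\tau,\sigma)=w_{\tau,\sigma}-w_{\tau,m}w_m^{-1}w_{p,\sigma}$, where the second term is omitted if $B$ has no exit. Suppose that $\sigma\notin B$. If $\sigma$ is in the subtree of $m$, then $w_{\tau,\sigma}=w_{\tau,m}$ and $w_{p,\sigma}=w_m$. Otherwise $\sigma$ is not a descendant of any vertex of $B$. In both cases $\Omega(\tau,\sigma)=0$. The other assertions about $\Omega$ are immediate from the formula, the two exceptional vertices being $\tau$ and $p$.

Let $\sigma$ be a descendant of $\sigma'$ and let $v\in\R^d$. The function $Q(v\mathbf 1_\sigma-v\mathbf 1_{\sigma'})$ equals $w_{\tau,\sigma}v$ on the path from $\sigma'$ to the parent of $\sigma$, and it vanishes elsewhere. Call such a function a segment. Its $E_0$-value is at most $2|v|$. The function $Px$ is a sum of one segment for each vertex of $\cM$ and one segment for each component with an exit. This proves the second bound in~\eqref{eq:P}.

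Finally, let $a=v\mathbf 1_\sigma$. If $\sigma\in\cM$, then $Qa-PQa=0$. If $\sigma$ lies in a component $B$, then $Qa-PQa$ is supported on $B$ by~\eqref{eq:local}. There it is a difference of at most two segments with vectors of norm $O(|v|)$. Summing over $\sigma$ proves the third bound.
\end{proof}

\section{The vertical inequality for tree spaces}\label{sec:inequality}

In this section we prove Proposition~\ref{prop:main}. Matrices carry the Hilbert--Schmidt norm $|\cdot|$. For a function $a$ on $T$ and $B\subseteq T$, we write $a[B]=\sum_{\sigma\in B}a(\sigma)$. The constant $C_*$ is fixed in Section~\ref{sec:away}, and the implicit constants that precede that choice do not depend on it.

\subsection{Two decompositions of the gradient}
On $U_0$ we may write
\begin{equation}\label{eq:lifts}
\nabla f=Qa+b=Qa'+b' .
\end{equation}
Here $a$ and $a'$ are measurable functions with finitely many values, each value being a summable family of $d\times2k$ matrices indexed by $T$, and $Q$ acts on columns. We may arrange that $\|b\|_\infty\lesssim\delta$ and $\|b'\|_\infty\lesssim\lambda$ everywhere, and that
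\begin{equation}\label{eq:A}
A:=\fint_{U_0}\|a\|_1\le2\fint_{U_0}E_{\delta/2}(\nabla f),\qquad
A':=\fint_{U_0}\|a'\|_1\le2\fint_{U_0}E_{\lambda/2}(\nabla f).
\end{equation}
To obtain $a$, partition $U_0$ into finitely many measurable sets on which each $\nabla_lf$ varies by at most $\delta/4$ in $\ell_\infty$. On each set choose one point, and take a representation of $\nabla_lf$ at that point that attains $E_{3\delta/4}$ up to a factor $2$. (If this infimum is $0$, the zero representation attains it.) Its error on the whole set is at most $\delta$, and its norm is at most $2E_{\delta/2}(\nabla_lf)$ at every point of the set. The construction of $a'$ is the same.

\subsection{Blocks and their directions}
Let $\theta=1/(C_*C_1)$ and $\mu_l(\sigma)=\fint_{U_l}|a(\sigma)|$. Starting from the empty set, Lemma~\ref{lem:separator} produces closed sets $\cM_0\subseteq\cM_1\subseteq\cdots$ such that $\cM_l$ is determined by $U_l$, every component of $T\setminus\cM_l$ has $\mu_l$-mass at most $\theta$, and
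\begin{equation}\label{eq:marks}
\E|\cM_l|\le\frac{2(l+1)A}{\theta}.
\end{equation}
Let $\mathcal B_l$ be the set of blocks of $\cM_l$, and define
\[
\Phi_l=\E\sum_{B\in\mathcal B_l}\big|\sE_la[B](\xi)\big| .
\]
Jensen's inequality and the triangle inequality give
\begin{equation}\label{eq:monotone}
\Phi_l\le\E\sum_{B\in\mathcal B_l}\big|\sE_{l+1}a[B](\xi)\big|\le\Phi_{l+1}\le A .
\end{equation}

For $r\in\{1,\ldots,d\}$, let $\Pi_r$ be the identity of $\R^d$ if $d<2k$, and the projection onto the $r$'th coordinate otherwise. In both cases $\Pi_r$ has rank less than $2k$. The matrices of Lemma~\ref{lem:projection} satisfy
\begin{equation}\label{eq:row}
\big|(\Omega(\tau,\sigma)v)_r\big|\lesssim|\Pi_rv|+\e'|v|\qquad(v\in\R^d).
\end{equation}

Call the members of $\mathcal B_{j_i}$ the \emph{old blocks}. For an old block $B$, let $e_B$ be the matrix $\sE_{j_i}a[B](\xi)$ divided by its norm, or $0$ if this matrix vanishes. For each $r$ choose a unit vector $u(B,r)\in\R^{2k}$ with
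\[
\Pi_re_Bu(B,r)=0 .
\]
These choices are determined by $i$ and $U_{j_i}$. A vertex of $B$, or a block contained in $B$, inherits the matrix $e_B$ and the vectors $u(B,r)$.

\begin{lemma}\label{lem:flat}
For each $r$,
\[
\E\sum_{B\in\mathcal B_j}\big|\Pi_r\,\sE_{j+1}a[B](\xi)\,u(B,r)\big|\le\sqrt{\frac2N}\,A .
\]
\end{lemma}

\begin{proof}
Condition on $i$ and $j$, and write $v_B=\sE_{j+1}a[B](\xi)$ for $B\in\mathcal B_j$. By the choice of $u(B,r)$,
\[
|\Pi_rv_Bu(B,r)|^2\le|v_B|^2-\langle v_B,e_B\rangle^2\le2|v_B|\big(|v_B|-\langle v_B,e_B\rangle\big).
\]
Summing within each old block and using the martingale property, we get $\E\sum_B\langle v_B,e_B\rangle=\Phi_{j_i}$. By~\eqref{eq:monotone}, $\E\sum_B|v_B|\le\Phi_{j_{i+1}}\le A$. Cauchy--Schwarz therefore bounds the conditional expectation of the sum by $\sqrt{2A(\Phi_{j_{i+1}}-\Phi_{j_i})}$. The average of $\Phi_{j_{i+1}}-\Phi_{j_i}$ over $i$ is at most $A/N$.
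\end{proof}

\subsection{The contribution inside the blocks}\label{sec:away}
Fix all of the random choices. For each $r$, define $\R^d$-valued functions on $T$ by
\[
\alpha_r(\sigma)=\sL_{u(\sigma,r)}\big(a(\sigma)\big),\qquad \beta_r(\sigma)=\sS_{u(\sigma,r)}\big(a'(\sigma)\big).
\]
By~\eqref{eq:smooth},
\begin{equation}\label{eq:alpha}
|\alpha_r(\sigma)|\le C_1\mu_j(\sigma).
\end{equation}
Let $\sigma_B$ denote the top vertex of a block $B$. Define a summable function $\nu:T\to[0,\infty)$ by
\[
\nu=\sum_{r=1}^d\Big(|\beta_r|+\sum_{B\in\mathcal B_j}\big(|\Pi_r\alpha_r[B]|+\e'|\alpha_r[B]|\big)\mathbf 1_{\sigma_B}\Big).
\]
The vectors $u(\sigma,r)$ do not depend on $g$, so~\eqref{eq:mass} gives $\E\|\beta_r\|_1\lesssim A'/L$. For $B\in\mathcal B_j$ we have $\alpha_r[B]=\sL_{u(B,r)}(a[B])$. Hence~\eqref{eq:smooth} gives
\[
|\Pi_r\alpha_r[B]|\le C_1\fint_U\big|\Pi_r\,\sE_{j+1}a[B]\,u(B,r)\big|+C_1\rho\,\mu_j[B].
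\]
Together with Lemma~\ref{lem:flat} and~\eqref{eq:alpha}, this shows that
\begin{equation}\label{eq:nu}
\E\|\nu\|_1\lesssim\frac{A'}L+C_1\Big(\frac1{\sqrt N}+\rho+\e'\Big)A .
\end{equation}

Use Lemma~\ref{lem:separator} to find a closed set $\cM\supseteq\cM_{j_i}$ such that
\begin{equation}\label{eq:new}
|\cM\setminus\cM_{j_i}|\le2C_*\|\nu\|_1
\end{equation}
and every component of $T\setminus\cM$ has $\nu$-mass at most $1/C_*$. The set $\cM$ need not contain $\cM_j$. Let $P$ be the map that Lemma~\ref{lem:projection} associates to $\cM$. We claim that
\begin{equation}\label{eq:residual}
\|\sV f-P\sV f\|_\infty\lesssim\frac1{C_*}.
\end{equation}

The difference vanishes on $\cM$. So let $\tau$ lie in a component $B_\tau$ of $T\setminus\cM$, and fix $r$. The set $B_\tau$ is contained in one old block, so $u(\sigma,r)$ has a constant value $u$ on it. By~\eqref{eq:V} and~\eqref{eq:lifts},
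\[
\sV f=Q(\sL_ua+\sS_ua')+(\sL_ub+\sS_ub').
\]
By~\eqref{eq:mass} and~\eqref{eq:parameters}, the last term has supremum norm $O(L\delta+\lambda/L)=O(1/C_*)$. Since $\Omega(\tau,\cdot)$ is supported on $B_\tau$, we conclude from~\eqref{eq:local} that
\begin{equation}\label{eq:expand}
(\sV f-P\sV f)(\tau)=\sum_{\sigma\in T}\Omega(\tau,\sigma)\big(\alpha_r(\sigma)+\beta_r(\sigma)\big)+O\Big(\frac1{C_*}\Big).
\end{equation}

The matrix $\Omega(\tau,\cdot)$ is constant on every block in $\mathcal B_j$, except for at most two components of $T\setminus\cM_j$. By~\eqref{eq:alpha}, the sum of $|\alpha_r|$ over each exceptional component is at most $C_1\theta=1/C_*$. Therefore
\[
\sum_{\sigma\in T}\Omega(\tau,\sigma)\alpha_r(\sigma)=\sum_{B\in\mathcal B_j}\Omega(\tau,\sigma_B)\alpha_r[B]+O\Big(\frac1{C_*}\Big).
\]
Only blocks with $\sigma_B\in B_\tau$ contribute to the right side. By~\eqref{eq:row}, the $r$'th entry of~\eqref{eq:expand} is thus $O(\nu[B_\tau]+1/C_*)=O(1/C_*)$. This holds for every $r$, which proves~\eqref{eq:residual}.

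Next, split $\sV f=\sI\nabla f$ using the second decomposition in~\eqref{eq:lifts}:
\[
\sV f=Q\sI a'+x+y,\qquad x=\sI\,\sE_{j+1}b',\qquad y=\sI(b'-\sE_{j+1}b').
\]
By~\eqref{eq:smooth}, \eqref{eq:P} and~\eqref{eq:parameters}, $\|Py\|_\infty\lesssim C_1\rho\lambda\le1/C_*$. In view of~\eqref{eq:residual}, we can now fix $C_*=C_*(d,k)$ so large that
\[
\|\sV f-PQ\sI a'-Px\|_\infty\le1 .
\]
It follows from~\eqref{eq:E} and~\eqref{eq:P} that
\begin{equation}\label{eq:cost}
E_1(\sV f)\lesssim\|\sI a'\|_1+\sum_{\tau\in\cM^+}|x(\tau)| .
\end{equation}

\subsection{The contribution at the cuts}
By~\eqref{eq:mass}, $\E\|\sI a'\|_1\lesssim A'$ and $\|x\|_\infty\lesssim\lambda$. Hence~\eqref{eq:nu} and~\eqref{eq:new} give
\begin{equation}\label{eq:newcuts}
\E\sum_{\tau\in\cM^+\setminus\cM_{j_i}^+}|x(\tau)|\lesssim\lambda\,\E\|\nu\|_1\lesssim A'+\lambda C_1\Big(\frac1{\sqrt N}+\rho+\e'\Big)A .
\end{equation}

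It remains to treat $\cM_{j_i}^+$. Since $\sI$ annihilates constants,
\[
|x(\tau)|\le C_1\fint_U\big|\sE_{j+1}b'(\tau)-\sE_jb'(\tau)\big| .
\]
Condition on $i$ and $U_{j_i}$, which determine $\cM_{j_i}$. For each $\tau$, the martingale $(\sE_lb'(\tau))_{l\ge j_i}$ takes values in a Hilbert space and is bounded by $O(\lambda)$. Its expected squared differences therefore sum to $O(\lambda^2)$. The index $j$ is uniform among $N(j_i+1)^2$ values, by~\eqref{eq:windows}. So the conditional expectation of $|x(\tau)|$ is
\[
O\Big(\frac{C_1\lambda}{(j_i+1)\sqrt N}\Big).
\]
Using~\eqref{eq:marks} and $|\cM_{j_i}^+|\le2|\cM_{j_i}|$, we obtain
\begin{equation}\label{eq:oldcuts}
\E\sum_{\tau\in\cM_{j_i}^+}|x(\tau)|\lesssim\frac{C_1\lambda A}{\theta\sqrt N}\lesssim\frac{\lambda C_1^2A}{\sqrt N}.
\end{equation}
Proposition~\ref{prop:main} follows from~\eqref{eq:A}, \eqref{eq:cost}, \eqref{eq:newcuts} and~\eqref{eq:oldcuts}. This completes the proof of Theorem~\ref{thm:nonembed}.\qed

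\section{Constructing embeddings}\label{sec:embedding}

Here we prove Theorem~\ref{thm:embed}. Fix a Carnot group $G$ with first layer $\R^d$, and fix $\e\in(0,\frac12]$.

\subsection{Piecewise affine bumps}

\begin{lemma}\label{lem:bump}
There are $M,c>0$, depending only on $G$ and $\e$, with the following property. For every cube $U$ there are a Lipschitz map $\psi_U:G\to\R^d$ that vanishes off $U$, and a family $\mathscr S(U)$ of disjoint cubes of later generations that are contained in $U$ and cover it up to a null set, such that:
\begin{enumerate}
\item on each $W\in\mathscr S(U)$, the map $\psi_U$ is smooth and $\nabla\psi_U$ is a constant matrix within $\e$ of a diagonal matrix with diagonal entries $\pm1$;
\item $\sum_{W\in\mathscr S(U)}|W|\big(\gen(W)-\gen(U)\big)\le M|U|$;
\item $|\psi_U|\ge c\rho_0^{\gen(U)}$ on a subset of $U$ of measure at least $c|U|$.
\end{enumerate}
\end{lemma}

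\begin{proof}
We first prove a scalar version. Given a coordinate vector $e\in\R^d$, we construct a real $2$-Lipschitz function whose gradient on each cube of the family is a constant within $\e/d$ of $e$ or $-e$, and for which (2) and (3) hold.

Fix a smooth $1$-periodic function $S$ with $|S|,|S'|\le1$ and with $S(t)=t$ on $[0,\frac14]$. For a cube $W$ of side $r$, take a smooth cutoff $\chi_W:G\to[0,1]$ that has compact support in $\ball(z_W,c_0r)$ and equals $1$ on $\ball(z_W,c_0r/4)$. We may assume that $|\nabla\chi_W|\lesssim1/r$ and $|\nabla^2\chi_W|\lesssim1/r^2$, where $\nabla^2$ is the horizontal Hessian. Put $\e_n=2^{-n}\e_0$, where $\e_0>0$ is small in terms of $G$ and $\e$.

At stage $n$ we have a smooth function $\psi_n$ supported in $U$, a finite family of \emph{active} cubes of a common side $r_n$, and the bound $|\nabla^2\psi_n|\le\e_n/r_n$ on $G$. Initially $\psi_0=0$ and $U$ is the only active cube.

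Let $W$ be active. Put $z=z_W$ and $v=\nabla\psi_n(z)$, and let $\ell(g)=\psi_n(z)+\langle v,\pi(z^{-1}g)\rangle$. On the support of $\chi_W$ we have $|\nabla\psi_n-v|\lesssim\e_n$ and $|\psi_n-\ell|\lesssim\e_nr_n$. Let $\beta e$ be the point of the segment $[-e,e]$ nearest to $v$. Let $\varsigma=1$ if $\beta\ge0$ and $\varsigma=-1$ otherwise. On $W$ define
\[
\psi_{n+1}=\psi_n+\chi_W\cdot\Big(\ell-\psi_n+(\varsigma-\beta)\e_nr_n\,S\circ t_W\Big),\qquad
t_W(g)=\frac{\langle e,\pi(z^{-1}g)\rangle}{\e_nr_n}.
\]
Off the active cubes put $\psi_{n+1}=\psi_n$. On $W$ we have
\[
\nabla\psi_{n+1}=(1-\chi_W)\nabla\psi_n+\chi_W\big(v+(\varsigma-\beta)(S'\circ t_W)e\big)+O(\e_n),
\]
and $\beta+(\varsigma-\beta)S'\in[-1,1]$. So the maximal distance from the gradient to $[-e,e]$ increases by $O(\e_n)$ at this stage. If $\e_0$ is small, this distance is at most $\e/d$ at all stages.

We also have $|\nabla^2\psi_{n+1}|\lesssim1/(\e_nr_n)$. Let $r_{n+1}$ be the largest power of $\rho_0$ not exceeding $\e_n^2r_n/C$, where $C=C(G)$ is large. Then $|\nabla^2\psi_{n+1}|\le\e_{n+1}/r_{n+1}$, and the generation increases by $O(n+\log(1/\e_0))$.

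Consider the set
\[
W^\circ=\Big\{g\in\ball(z,c_0r_n/8):\ t_W(g)\in\big[\tfrac1{12},\tfrac16\big]+\Z\Big\}.
\]
As $\e_n\to0$, its relative measure in this ball tends to $1/12$. Hence $|W^\circ|\ge c_1|W|$ for some $c_1=c_1(G)\in(0,1)$, provided $\e_0$ is small. Declare the cubes of side $r_{n+1}$ that meet $W^\circ$ to be \emph{stopped}, and the other cubes of that side in $W$ to be active. On a stopped cube we have $\chi_W=1$ and $S'\circ t_W=1$. The gradient there is the constant $v+(\varsigma-\beta)e$, which is within $\e/d$ of $\varsigma e$, and no later stage changes it.

Since $|\psi_{n+1}-\psi_n|\lesssim\e_nr_n$, the functions $\psi_n$ converge uniformly to a $2$-Lipschitz function $\psi$. The active cubes at stage $n$ have total measure at most $(1-c_1)^n|U|$. So the stopped cubes cover almost all of $U$, and (2) holds. Almost everywhere on $U^\circ$ we have $\psi=\psi_1\ge\e_0r_0/12$, which gives (3).

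For the vector-valued statement, apply the scalar version in $U$ with the first coordinate vector. Apply it in each of the resulting cubes with the second coordinate vector, and continue for $d$ rounds. Let the $r$'th component of $\psi_U$ be the sum of the functions from round $r$. These functions are $2$-Lipschitz and vanish off disjoint cubes, so their sum is $4$-Lipschitz. Let $\mathscr S(U)$ be the family from the last round. Then (1) holds, the bounds in (2) add up, and (3) follows from the first round.
\end{proof}

\subsection{The tree and the embedding}
Fix $U_0\in\DD_0$. Let $T$ be the tree of cubes with root $U_0$ in which the children of $U$ are the members of $\mathscr S(U)$. For $W\in\mathscr S(U)$, let $w_W$ be the value of $\nabla\psi_U$ on $W$. This is a $(d,\e)$-tree.

Let $\Sigma\subseteq G$ be finite. Choose $l_0\in\N$ so that $\s_{\rho_0^{l_0}}(\Sigma)$ lies in the open unit ball about the identity. Let $J$ be a large integer and put $m=\lfloor cJ/(4M)\rfloor$. Define $f:G\to\ell_\infty(T;\R^d)$ by $f(g)(\tau)=\psi_\tau(g)$ if $\tau$ has depth less than $m$, and $f(g)(\tau)=0$ otherwise.

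Choose $h$ uniformly in $\ball(z_{U_0},2)$. Independently choose $l$ uniformly in $\{l_0,\ldots,l_0+J-1\}$, and put $s=\rho_0^l$. Fix $\gamma_0\in\Sigma$, and define a random map on $\Sigma$ by
\[
\phi(\gamma)=\frac{f(h\s_s(\gamma))-f(h\s_s(\gamma_0))}{s}.
\]

\subsubsection*{The upper bound}
Consider a horizontal segment $\{gu^t:0\le t\le t_0\}$ with $|u|=1$. Suppose that almost every point of it lies in a vertex of $T$ of depth $m$, or in a member of $\DD_0$ other than $U_0$. At a point of a vertex $\sigma$ of depth $m$, the derivative of the coordinate $f(\cdot)(\tau)$ along the segment is $w_{\tau,\sigma}u$. In the other members of $\DD_0$ the derivative is $0$. Each coordinate is Lipschitz, so integration gives
\[
f(gu^{t_0})-f(g)=Qa,
\]
where $a(\sigma)$ is $u$ times the time that the segment spends in $\sigma$ if $\sigma$ has depth $m$, and $a(\sigma)=0$ otherwise. In particular $\|a\|_1\le t_0$.

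Join each pair $\gamma,\gamma'\in\Sigma$ by finitely many horizontal segments of total length $O(\dd(\gamma,\gamma'))$. By Fubini's theorem, the images of all of these segments under $g\mapsto h\s_s(g)$ almost surely satisfy the supposition above. So almost surely $\phi$ takes values in $Q\ell_1$, and~\eqref{eq:sandwich} gives
\begin{equation}\label{eq:upper}
\|\phi(\gamma)-\phi(\gamma')\|\lesssim\dd(\gamma,\gamma').
\end{equation}

\subsubsection*{The lower bound}
Call a generation $j$ \emph{good} for $x\in U_0$ if $x$ lies in a vertex $\tau$ of depth less than $m$ and generation $j$, and $|\psi_\tau(x)|\ge c\rho_0^j$. Let $x$ be uniform in $U_0$ and fix a depth less than $m$. By (3), the vertex of this depth that contains $x$ gives a good generation with probability at least $c$. By (2), its expected generation is at most $mM\le cJ/4$. So its generation exceeds $J/2$ with probability at most $c/2$. Different depths give different generations. Hence the expected number of good generations in $[0,J/2]$ is at least $cm/2$.

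Fix distinct $\gamma,\gamma'\in\Sigma$. Put $\Delta=\dd(\gamma,\gamma')$, and let $j_\Delta$ be the least integer with $\rho_0^{j_\Delta}<\Delta$. The point $x=h\s_s(\gamma)$ lies in $U_0$ with probability $|U_0|/|\ball(z_{U_0},2)|\gtrsim1$. Conditionally on this event, $x$ is uniform in $U_0$ and independent of $l$. The possible values of $l+j_\Delta$ include all of the integers in $[0,J/2]$, apart from a number of them that is bounded in terms of $\Sigma$. So if $J$ is large enough, the conditional probability that $l+j_\Delta$ is good for $x$ is at least $cm/(4J)\ge c^2/(32M)$.

When this happens, the corresponding cube $\tau$ has diameter less than $s\Delta$. It therefore does not contain $h\s_s(\gamma')$, and $\psi_\tau$ vanishes at that point. Thus
\[
\|\phi(\gamma)-\phi(\gamma')\|_\infty\ge c\rho_0^{j_\Delta}\ge c\rho_0\Delta .
\]
We have shown that $\E\|\phi(\gamma)-\phi(\gamma')\|_\infty^2\ge c_2\,\dd(\gamma,\gamma')^2$, where $c_2>0$ depends only on $G$ and $\e$.

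By the law of large numbers, there are samples $\phi_1,\ldots,\phi_K$ that satisfy~\eqref{eq:upper} and whose empirical means satisfy the last bound with $c_2/2$ in place of $c_2$, for all pairs in $\Sigma$. By~\eqref{eq:sandwich}, the map $K^{-1/2}(\phi_1,\ldots,\phi_K)$ embeds $\Sigma$ into $\ell_2(X_T)$ with distortion $O(c_2^{-1/2})$. This proves Theorem~\ref{thm:embed}.\qed

\section{Historical comments and directions for further research}\label{sec:history}

Inequalities that compare vertical and horizontal variation were introduced as embedding obstructions in~\cite{ANT13,LN14}. They were proved for $L_1$ in~\cite{NY18,NY22}, and were extended to nilpotent groups with uniformly convex targets in~\cite{Ryo22}. Theorem~\ref{thm:poincare} is a qualitative inequality of the same kind. In~\cite{NY18,NY22} the dimension of the group affects the exponent of $\log n$. In Theorem~\ref{thm:hierarchy} it decides whether an embedding exists. A different failure of dichotomy, for trees embedded into general metric spaces, was found by Mendel and Naor~\cite{MN13}.

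Several of our tools have precedents. Finding a good window of scales from a bounded monotone quantity is the principle behind coarse differentiation, which was used for the Heisenberg group in~\cite{CK10b,CKN11}. The thin rectangles of Lemma~\ref{lem:rectangles} quantify the commutator argument by which Franchi, Serapioni and Serra Cassano~\cite{FSSC01} showed that sets with constant normal are vertical half-spaces. Martingales on trees with linearly constrained differences were used as models for function spaces by Janson~\cite{Jan77} and by Ayoush, Stolyarov and Wojciechowski~\cite{ASW21}. Lemma~\ref{lem:bump} combines the lamination step of convex integration~\cite{MS03} with an iteration like that of Alberti's Lusin-type theorem~\cite{Alb91}. The use of one bump at each location and scale goes back to Assouad~\cite{Ass83}.

\subsection{Quantitative bounds}
The windows~\eqref{eq:windows} grow rapidly, so our lower bound on $c_X(\BB_n^{k+1})$ in Theorem~\ref{thm:hierarchy} tends to infinity very slowly. We do not know whether $X$ can be chosen so that this distortion is at least a power of $\log n$.

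\subsection{Classical spaces}
Our examples are built for the purpose. It would be interesting to find a classical Banach space in $\FF_2\setminus\FF_1$. We also leave open the problem, raised in~\cite{NY18}, of describing each $\FF_k$ by a linear geometric property. Such a property must depend on $k$, and it cannot imply any prescribed rate of distortion.

\subsection{Sparsest Cut}
The order $\sqrt{\log n}$ of the Goemans--Linial integrality gap is now known, by~\cite{NY18} and the upper bound of Chang, Naor and Ren~\cite{CNR25}. Hardness of approximation within every constant factor, even for uniform demands, is the subject of the preprint~\cite{OAI26}. Whether $\sqrt{\log n}$ is the true threshold of approximability, as Naor and Young speculated, is a larger question than those settled here, and this paper makes no progress on it.

\end{document}
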